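# Cores and Lie's third theorem for Lie categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grad proved that the invertible arrows of a Lie category form a Lie groupoid when the boundary is normal. We determine the local structure of the set of invertible arrows without this hypothesis. We then prove a version of Lie's third theorem for Lie categories. It implies that the left and right Lie algebroids of every Lie category are isomorphic and integrable by a Lie groupoid, which answers a question of Grad. Two examples show that the separation conventions in this result are sharp.

## 1. Introduction

A *Lie category* [G1] is a category $C\rightrightarrows X$ in which $X$ is a manifold, $C$ is a manifold with possibly empty boundary, the structure maps are smooth, and $s,t,s|_{\partial C},t|_{\partial C}$ are submersions. As is usual for Lie groupoids [CF], we require $X$ and the fibres of $s$ and $t$ to be Hausdorff, but not $C$ itself. In particular, all Hausdorff Lie categories are included.

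The product $gh$ is defined when $s(g)=t(h)$. The *core* $C^\times$ is the set of invertible arrows. The left Lie algebroid is $A=\ker dt|_X$, with anchor $\rho=ds$ and the bracket of left-invariant vector fields $\alpha^L$. The right Lie algebroid is defined symmetrically.

### Previous results

Ehresmann [E] proved that $C^\times$ is open if $\partial C=\emptyset$. The best result I know is Grad's ([G1, §3], [G2, Theorem 1.23]):

> If all units lie in $\operatorname{Int}C$, then $C^\times$ is open in $\operatorname{Int}C$. If $\partial C$ is a subcategory containing all units, then $C^\times$ is open in $\partial C$. In these two cases, called *normal boundary*, $C^\times$ is an embedded Lie subgroupoid.

The proof is local and does not need $C$ to be Hausdorff. In the first case the core integrates $A$. When the units lie in the boundary, the core has too small a dimension to do so. Grad asks whether a non-integrable Lie algebroid can be integrated by a Lie category [G1, Further research (ii)]. He shows that the left and right algebroids are isomorphic when the units are interior, or when $C$ is already suitably immersed in a Lie groupoid [G1, §§4, 6].

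### New results

Suppose the units lie in $\partial C$. Put $B=A\cap T\partial C$, and let $A^+\subset A$ consist of the vectors that point inward or lie in $B$.

**Theorem A.** *Let $C\rightrightarrows X$ be any Lie category.*

**(a)** *The set $X_\partial=\{x:1_x\in\partial C\}$ is open and closed. No invertible arrow joins it to its complement.*

*Over the complement the theorem above applies, so assume $X=X_\partial$. Then $C^\times\subset\partial C$, and:*

**(b)** *Every $k\in C^\times$ has a neighbourhood $V\times W$ in $\partial C$, with $V\subset X$ open, $W$ a ball and $t$ the first projection, in which $C^\times=Z\times W$ for a closed set $Z\subset V$. Every closed subset of a manifold occurs as such a $Z$.*

**(c)** *The interior $C^\circ$ of $C^\times$ in $\partial C$ is a wide Lie subgroupoid with algebroid $B$. It contains every wide Lie subgroupoid of $C$.*

**(d)** *The following are equivalent, and they always hold for Lie monoids:*

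1. *$C^\times$ is an embedded Lie subgroupoid.*
2. *$C^\times$ is open in $\partial C$.*
3. *For every $k\in C^\times$, we have $gh\in\partial C$ for all composable $g,h\in\partial C$ sufficiently near $k,k^{-1}$.*

Condition 3 is immediate if $\partial C$ is a subcategory, so Theorem A contains Grad's theorem.

Our main result produces a groupoid of the full dimension of $C$. A *half-space* in a Lie algebroid $A$ is a set $A^+=\{\theta\ge0\}$, where $\theta$ is a nowhere zero section of $A^*$ whose kernel $B$ is a subalgebroid. An $A$-path is *positive* if it lies in $A^+$. We call $A^+$ *acyclic* if every positive path that is $A$-homotopic to a zero path lies in $B$.

**Theorem B.** *For a Lie algebroid $A$ with a half-space $A^+$, the following are equivalent.*

**(i)** *$(A,A^+)$ comes from a Lie category whose units lie in the boundary.*

**(ii)** *$A$ is integrable by a Lie groupoid, and $A^+$ is acyclic.*

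*In this case the classes of positive paths form an embedded wide Lie subcategory $P$ of the source-simply connected groupoid $G(A)$. It induces $(A,A^+)$, and $\partial P=P^\times$. For every $C$ as in (i), there is a functor $\Phi:P\to C$ that induces the identity of $A$ and is a local diffeomorphism.*

**Corollary.** *The left and right Lie algebroids of every Lie category are isomorphic, and they are integrable by a Lie groupoid.*

So Grad's question has a negative answer under the usual conventions. The answer changes if the conventions are tightened or relaxed.

**Theorem C.**

**(a)** *There is a Hausdorff Lie category whose algebroid has no Hausdorff Lie groupoid integration.*

**(b)** *There is a category that satisfies all our axioms, except that its $t$-fibres need not be Hausdorff, and whose algebroid is not integrable.*

Acyclicity is not automatic. It fails for $A=TS^3$ with $B$ the Reeb foliation, which has a contractible closed transversal.

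The main difficulty in Theorem B is that only positive paths can be integrated in $C$, whereas a homotopy between positive paths may leave $A^+$. We show that positive paths generate a cancellative category. Cancellation alone does not give an embedding in a groupoid, so we attach to each arrow a chain of divisors. The resulting category does embed in an abstract groupoid, and in that groupoid all paths can be integrated.

## 2. Proof of Theorem A

For $g\in C$ put
$$\lambda_g=d(L_g)_{1_{s(g)}}:A_{s(g)}\to\ker dt_g,$$
so that $\alpha^L(g)=\lambda_g\alpha(s(g))$.

Let $T_g^+\subset\ker dt_g$ be the set of initial velocities of curves $[0,\varepsilon)\to t^{-1}(t(g))$ starting at $g$, and let $T_g^0=T_g^+\cap(-T_g^+)$. The boundary of a fibre is its intersection with $\partial C$. Hence $T_g^0$ is all of $\ker dt_g$ at interior points, and it is the hyperplane $\ker dt_g\cap T_g\partial C$ at boundary points. Since $L_g$ maps curves to curves,
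$$\lambda_g\big(T^+_{1_{s(g)}}\big)\subset T^+_g,\qquad \lambda_g\big(T^0_{1_{s(g)}}\big)\subset T^0_g. \tag{1}$$
This use of tangent cones follows the Lie theory of semigroups [HHL].

**Part (a).** The set $X_\partial$ is closed by continuity. Let $x\in X_\partial$, and choose a local section $\sigma$ of $s|_{\partial C}$ through $1_x$. For $y$ near $x$, the map $\lambda_{\sigma(y)}$ is invertible. If $1_y$ were interior, (1) would put its image in a hyperplane. So $X_\partial$ is open.

Translations by an invertible arrow $k$ are diffeomorphisms of fibres. Hence, as observed in [G1], the arrows $k,1_{s(k)},1_{t(k)}$ are all interior or all in the boundary. This proves (a).

From now on $X=X_\partial$. By (1), $\beta^L$ is tangent to $\partial C$ for every section $\beta$ of $B$. In particular $B$ is a subalgebroid, and $A^+$ is a half-space.

**Boundary arrows near a unit are invertible.** Take a frame $(\beta_i)$ of $B$ near $x_0$. Let $\varphi^c_\tau$ be the local flow of $\sum c_i\beta_i^L$ on $\partial C$, and put $E(x,c)=\varphi^c_1(1_x)$. By the inverse function theorem, $E$ parametrizes a neighbourhood of $1_{x_0}$ in $\partial C$.

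Left invariance gives $gE(s(g),c)=\varphi_1^c(g)$. With $y=s(E(x,c))$ we obtain
$$E(x,c)E(y,-c)=\varphi^c_{-1}\varphi^c_1(1_x)=1_x.$$
Symmetrically, $E(y,-c)E(x,c)=1_y$. So these arrows are invertible, and inversion is smooth on them.

**Part (b).** Let $k\in C^\times$. Choose local sections $\sigma'$ of $t|_{\partial C}$ and $\sigma''$ of $s|_{\partial C}$ through $k^{-1}$. We claim that, for $g\in\partial C$ near $k$,
$$g\in C^\times\iff g\,\sigma'(s(g))\in\partial C\ \text{ and }\ \sigma''(t(g))\,g\in\partial C. \tag{2}$$
If $g$ is invertible, its translations preserve the boundary. Conversely, both products are near units. If they lie in $\partial C$ they are invertible, and then $g$ has a right and a left inverse. This proves (2).

Thus $C^\times$ is closed in a neighbourhood of $k$. Moreover, the formula
$$g^{-1}=\sigma'(s(g))\,\big(g\,\sigma'(s(g))\big)^{-1}$$
shows that inversion is continuous on $C^\times$ and smooth on $C^\circ$.

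Now take a local section $\sigma$ of $t|_{\partial C}$ through $k$. Since $\lambda_k$ is invertible, the map
$$(x,c)\mapsto\sigma(x)\,E(s(\sigma(x)),c)$$
identifies some $V\times W$ with a neighbourhood of $k$ in $\partial C$. Its value is invertible exactly when $\sigma(x)$ is. So we can take $Z=\sigma^{-1}(C^\times)$.

To realize a given closed set $Z\subset X$, choose a smooth $f\ge0$ with zero set $Z$. Inside the trivial bundle of groups $X\times(\mathbb R\times\mathbb Z/2)$, let
$$C=\{(x,c,0):c\ge0\}\ \cup\ \{(x,c,1):c\ge f(x)\}.$$
This is a Hausdorff Lie category. Its boundary consists of two copies of $X$. Its core consists of the first copy and the subset $Z$ of the second.

**Part (c).** We have shown that $C^\circ$ contains the units. By (b), $k\in C^\circ$ if and only if some continuous local section of $t$ through $k$ takes values in $C^\times$.

If $\sigma_1,\sigma_2$ are such sections through $k_1,k_2$, then $x\mapsto\sigma_1(x)\sigma_2(s(\sigma_1(x)))$ is one through $k_1k_2$. Inverting a local section of $s|_{C^\circ}$ through $k$ gives one through $k^{-1}$. So $C^\circ$ is a groupoid. Being open in $\partial C$, it is a Lie groupoid with algebroid $B$. Every arrow of a wide Lie subgroupoid lies on such a section, which proves maximality.

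**Part (d).** Conditions 1 and 2 are equivalent by (c). Condition 2 implies 3, because $g$ and $h$ are then invertible. Condition 3, applied to $k$ and to $k^{-1}$, implies 2 by (2). If $X$ is a point, condition 2 follows from (b). ∎

## 3. Integrating positive paths

### Background

An *$A$-path* is a smooth map $a:[0,1]\to A$ over a path $\gamma$, with $\rho(a)=\dot\gamma$. An *$A$-homotopy* is an algebroid morphism $a\,d\tau+b\,d\epsilon:T[0,1]^2\to A$ with $b=0$ at $\tau=0,1$. Paths are concatenated after a monotone reparametrization that is flat at the ends.

We use three results of Crainic and Fernandes [CF, §§2–5].

* **(CF1)** Let $N_x$ be the group of central elements of $\ker\rho_x$ which, as constant paths, are homotopic to the zero path. Then $A$ is integrable if and only if no sequence of nonzero $v_n\in N_{x_n}$ converges to a point of the zero section.
* **(CF2)** If $A$ is integrable, the homotopy classes of $A$-paths form its source-simply connected Lie groupoid $G(A)$. In our left-invariant convention, $t[a]=\gamma(0)$ and $s[a]=\gamma(1)$. A curve in a $t$-fibre from $g$ to $g'$ with left logarithmic derivative $a$ satisfies $g'=g[a]$.
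* **(CF3)** Every Lie algebroid is the algebroid of a local Lie groupoid.

An *action* of $A$ on $q:M\to X$ is a bundle map $q^*A\to TM$, written $v\mapsto v^M$, that preserves brackets of sections of $A$ and satisfies $dq(v^M)=\rho(v)$. Here $M$ may have boundary. For example, $\lambda$ is an action on each $t$-fibre of $C$, with $q=s$. The next lemma is a standard variation formula; compare [CF, §1.3].

**Lemma 1.** *Let $a\,d\tau+b\,d\epsilon:T[0,1]^2\to A$ be a morphism. Let $g:[0,1]^2\to M$ be a smooth lift of its base map with $\partial_\tau g=a^M(g)$. If $\partial_\epsilon g=b^M(g)$ at $\tau=0$, then this holds everywhere. Also, the rank of the action map is constant along any solution of $\partial_\tau g=a^M(g)$.*

*Proof.* Work in a chart of $M$ and a local frame of $A$ with $[e_i,e_j]=c_{ij}^ke_k$. Put $E_i=e_i^M$, and sum over repeated indices. We have
$$\partial_\epsilon a^k-\partial_\tau b^k=c_{ij}^ka^ib^j,\qquad DE_j\,E_i-DE_i\,E_j=c_{ij}^kE_k.$$
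Put $J=a^iDE_i(g)$ and $\delta=\partial_\epsilon g-b^jE_j(g)$. The two identities give $\partial_\tau\delta=J\delta$, which proves the first claim.

Also $\partial_\tau E_j(g)=JE_j+a^ic_{ij}^kE_k$. So the matrix $Y$ with columns $E_j(g)$ satisfies an equation $Y'=JY+YK$. Its solutions have the form $U(\tau)Y(\tau_0)V(\tau)$ with $U$ and $V$ invertible. ∎

For the rest of this section, $C$ is a Lie category with units in $\partial C$.

**Lemma 2.** *A positive path $a$ over $\gamma$ determines unique arrows $g_a(\tau_0,\tau)$, for $0\le\tau_0\le\tau\le1$, with target $\gamma(\tau_0)$ and source $\gamma(\tau)$, such that*
$$g_a(\tau_0,\tau_0)=1_{\gamma(\tau_0)},\qquad \partial_\tau g_a(\tau_0,\tau)=\lambda_{g_a(\tau_0,\tau)}a(\tau).$$
*They depend smoothly on $\tau_0,\tau$ and on smooth parameters in $a$. They satisfy $g_a(\tau_0,\tau_1)g_a(\tau_1,\tau_2)=g_a(\tau_0,\tau_2)$.*

*Proof.* Using a splitting $A\cong B\oplus\mathbb R$, extend $a$ to a compactly supported time-dependent section $\alpha_\tau$ of $A^+$. By (1), $\alpha^L_\tau$ never points outward.

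In a boundary chart $\{r\ge0\}$, extend this field smoothly across $r=0$. Locally $dr(\alpha_\tau^L)\ge-\mathrm{const}\cdot|r|$, so by Gronwall's inequality forward solutions remain in $\{r\ge0\}$.

By compactness, the solution starting from $1_{\gamma(\tau_0)}$ at time $\tau_0$ exists for a time independent of $\tau_0$. Its source is $\gamma(\tau)$, by uniqueness for $\rho(\alpha_\tau)$. Left translates of solutions are solutions, so products of short solutions extend it to $\tau=1$. Uniqueness of integral curves in the Hausdorff $t$-fibres gives uniqueness and the product formula. Smoothness holds for short solutions, hence for their products. ∎

Write $g_a=g_a(0,1)$. This arrow is unchanged by monotone reparametrization, and concatenation corresponds to multiplication. Hence
$$S=\{g_a: a\text{ positive}\}$$
is a wide subcategory of $C$.

**Lemma 3.** *The category $S$ is left and right cancellative.*

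*Proof.* Suppose $hg_a=h'g_a$. Then $hg_a(0,\tau)$ and $h'g_a(0,\tau)$ are integral curves of $\alpha^L_\tau$ in one Hausdorff $t$-fibre. They agree at $\tau=1$, so they agree at $\tau=0$.

For the other side, put
$$\bar a(\tau)=\partial_{\tau_0}g_a(\tau_0,\tau)\big|_{\tau_0=\tau}\in\ker ds_{1_{\gamma(\tau)}}.$$
Extend $\bar a$ to a time-dependent right-invariant vector field. By the product formula, every curve $\tau\mapsto g_a(\tau,1)h$ is an integral curve of this field in an $s$-fibre. These fibres are Hausdorff, so $g_ah=g_ah'$ implies $h=h'$. ∎

## 4. Two algebraic lemmas

In a cancellative category, every factor of an invertible arrow is invertible. Indeed, $ab=1$ gives $aba=a$, and hence $ba=1$.

Call a small category *rigid* if it is cancellative and, whenever $ab=cd$, there is an arrow $m$ with
$$(c=am,\ b=md)\quad\text{or}\quad(a=cm,\ d=mb).$$
For monoids, the next lemma is a theorem of Doss [D]; see also [Co, §0.7]. We give a proof for categories.

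**Lemma 4.** *A rigid category $R$ embeds in a groupoid.*

*Proof.* Let $\bar R$ be a copy of the opposite category, with $\overline{gh}=\bar h\bar g$ and $\bar{\bar g}=g$. It is also rigid. For invertible $g$, identify $\bar g$ with $g^{-1}$. We refer to $R$ and $\bar R$ as the two *types*; invertible arrows have both types.

Define a category $F$ as follows. Its arrows are the invertible arrows of $R$, together with the composable strings $x_1\cdots x_n$ of non-invertible letters of alternating types. Strings are taken modulo the *slides* $(xg,y)\sim(x,gy)$, for $g$ invertible. To compose, concatenate, absorb any invertible factor, and multiply the two letters at the junction if they have the same type. Their product is again non-invertible, so composition is well defined and associative. The category $R$ embeds in $F$.

Define a reduction relation on $F$ by
$$u\,k\bar k\,v\ \to\ uv\qquad(u,v\in F,\ k\in R\cup\bar R).$$
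It is reflexive, and an invertible $k$ changes nothing. A reduction of $x_1\cdots x_n$ with $k$ non-invertible is given by an index $i$ and factorizations
$$x_i=ak,\qquad x_{i+1}=\bar kb,$$
each within one type. It replaces $x_ix_{i+1}$ by the product $ab$ in $F$. This description is valid for any representing string, since slides can be absorbed into $a,k,b$.

We claim that any two one-step reducts of an arrow have a common one-step reduct. This is clear if one reduction is trivial or if they involve disjoint pairs of letters. Two cases remain.

*The same pair.* Here $ak=a'k'$ and $\bar kb=\bar k'b'$. By rigidity and symmetry, assume $a=a'm$ and $k'=mk$. Cancellation gives $b=\bar mb'$. Hence $ab=a'm\bar mb'\to a'b'$.

*Overlapping pairs.* Here $x_i=ak$, $x_{i+1}=\bar kb=cl$ and $x_{i+2}=\bar ld$. The two reducts are $ab\bar ld$ and $akcd$. Apply rigidity to $\bar kb=cl$.

* If $c=\bar km$ and $b=ml$, the reducts are $aml\bar ld$ and $ak\bar kmd$. Both reduce to $amd$.
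* If $\bar k=cm$ and $l=mb$, they are $ab\bar b\bar md$ and $a\bar m\bar ccd$. Both reduce to $a\bar md$.

This proves the claim. By induction, two arrows that are equivalent under the equivalence relation generated by $\to$ have a common iterated reduct. This equivalence is a congruence, and the quotient of $F$ by it is a groupoid. An arrow of $R$ has length at most one, so it reduces only to itself. Hence $R$ embeds in the quotient. ∎

Now let $S$ be any small cancellative category. Write $p\preceq g$ if $g=pm$ for some $m\in S$. A *chain for $g$* is a set $\Lambda$ of arrows $p\preceq g$ such that:

* $\Lambda$ contains $1_{t(g)}$ and $g$;
* any two elements of $\Lambda$ are comparable under $\preceq$;
* $\Lambda$ is closed under right multiplication by invertible arrows of $S$.

The pairs $(g,\Lambda)$ form a category $\widehat S$ with product
$$(g,\Lambda)(h,\Lambda')=(gh,\ \Lambda\cup g\Lambda').$$
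The identity at $x$ is $1_x$ with the chain of all invertible arrows with target $x$.

**Lemma 5.** *The category $\widehat S$ is rigid.*

*Proof.* Let $(g,\Lambda)\in\widehat S$ and $p\in\Lambda$, with $g=pq$. We claim that there is exactly one factorization $(g,\Lambda)=(p,\Lambda_1)(q,\Lambda_2)$, namely
$$\Lambda_1=\{l\in\Lambda:l\preceq p\},\qquad \Lambda_2=\{m:pm\in\Lambda\}.$$
These are chains for $p$ and $q$, by left cancellation. We have $\Lambda=\Lambda_1\cup p\Lambda_2$ because every element of $\Lambda$ is comparable with $p$.

For uniqueness, note that $pm\preceq p$ forces $m$ to be invertible. In that case $pm$ belongs to every chain for $p$, and $m$ belongs to every chain for $q$. So the equation $\Lambda=\Lambda_1\cup p\Lambda_2$ forces both formulas.

The claim and cancellation in $S$ show that $\widehat S$ is cancellative.

Suppose $\mathbf{ab}=\mathbf{cd}$ in $\widehat S$, with underlying arrows $a,b,c,d$. Then $a$ and $c$ lie in one chain, so we may assume $a\preceq c$. By the formula for $\Lambda_1$, the arrow $a$ lies in the chain of $\mathbf c$. Hence $\mathbf c=\mathbf a'\mathbf m$ with $\mathbf a'$ over $a$. Uniqueness, applied to $\mathbf a'(\mathbf{md})=\mathbf{ab}$, gives $\mathbf a'=\mathbf a$ and $\mathbf{md}=\mathbf b$. ∎

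## 5. Proof that (i) implies (ii)

Let $C$ and $S$ be as in Section 3. The following is the key step.

**Proposition 6.** *If positive paths $a$ and $a'$ are $A$-homotopic, then $g_a=g_{a'}$. The homotopy need not consist of positive paths.*

*Proof.* By Lemmas 3–5, $\widehat S$ embeds in an abstract groupoid $\Gamma$. For a positive path $a$, put
$$\Lambda_a=\{g_a(0,\tau)k:\ \tau\in[0,1],\ k\text{ invertible in }S\},\qquad \hat g_a=(g_a,\Lambda_a)\in\widehat S.$$
This is invariant under monotone reparametrization and takes concatenations to products. We will extend $a\mapsto\hat g_a$ to a $\Gamma$-valued homotopy invariant of all $A$-paths.

*Step 1: boxes.* Let $r=\operatorname{rank}A$. A *box* is a convex open set $D\subset\mathbb R^r$ with a fibrewise invertible algebroid morphism $\mu:TD\to A$ such that $\mu^{-1}(A^+)=\{dz_1\ge0\}$.

Every $x\in X$ lies under some point of a box. To see this, take the Maurer–Cartan form on the $t$-fibre over $x$ of a local groupoid given by (CF3). Then choose a Frobenius chart at the unit for the involutive hyperplane field $\mu^{-1}(B)$.

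Boxes have the following lifting property. Let $h:TM\to A$ be a morphism, where $M$ is an interval, a square or another box. Suppose $m_0\in M$ and $z\in D$ lie over the same point of $X$. Then there is a unique germ $u:(M,m_0)\to(D,z)$ with $\mu\circ du=h$.

Indeed, $\mu^{-1}$ is an action of $A$ on $D$. Along each segment from $m_0$, the equation for $u$ is an ODE, and solving it defines $u$ uniquely near $m_0$. Lemma 1, applied to families of such segments, gives $\mu\circ du=h$ in all directions.

*Step 2: a cocycle on each box.* A curve $z(\tau)$ in $D$ defines the $A$-path $a=\mu(\dot z)$. This path is positive exactly when $z_1(\tau)$ is nondecreasing. The linear homotopy between two such curves with the same endpoints $z,z'$ consists of curves of the same kind. By Lemmas 1 and 2, $g_a$ depends only on the endpoints. Call it $g(z,z')$; it is defined whenever $z_1\le z_1'$.

If $z_1=z_1'$, then $g(z,z')$ is invertible in $S$, with inverse $g(z',z)$. A curve from $z$ to $z'$ attains every intermediate value of the first coordinate. Therefore
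$$\Lambda_a=\{g(z,y)k:\ y\in D,\ z_1\le y_1\le z'_1,\ k\text{ invertible in }S\}.$$
So $\hat g_a$ also depends only on the endpoints. Call it $w(z,z')\in\Gamma$, and put $w(z',z)=w(z,z')^{-1}$. The two definitions agree when $z_1=z_1'$. We have
$$w(z,z')\,w(z',z'')=w(z,z'')\qquad\text{for all }z,z',z''\in D. \tag{3}$$
Indeed, this holds by concatenation when $z_1\le z_1'\le z_1''$, and in a groupoid its validity is unchanged by permuting the three points.

*Step 3: arbitrary paths.* Given an $A$-path $a$, choose $0=\tau_0<\dots<\tau_n=1$ such that each piece of $a$ has a lift $u_i$ to a box. Define
$$W(a)=\prod_{i=1}^n w\big(u_i(\tau_{i-1}),u_i(\tau_i)\big)\in\Gamma,$$
with the factors ordered from left to right. By (3), refining the subdivision does not change $W(a)$.

Let $u,u'$ be two lifts of one piece, to boxes $(D,\mu)$ and $(D',\mu')$. Fix a time $\tau_*$. Step 1 gives a germ $\psi:(D,u(\tau_*))\to(D',u'(\tau_*))$ with $\mu'\circ d\psi=\mu$. By uniqueness, $\psi\circ u=u'$ near $\tau_*$.

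A short segment and its image under $\psi$ define the same $A$-path. Hence $w(z,z')=w'(\psi(z),\psi(z'))$ for $z,z'$ near $u(\tau_*)$. By compactness and (3), the two lifts give the same factor.

Thus $W$ is well defined. It is multiplicative, it takes reversed paths to inverses, and it equals $\hat g_a$ on positive paths.

*Step 4: homotopies.* Divide the domain of an $A$-homotopy into squares so small that each lifts to a box. By (3), $W$ is trivial on the boundary of each small square. Hence it is trivial on the boundary of the whole square. Two sides of that square are zero paths, so $W(a)=W(a')$.

Since $\widehat S\to\Gamma$ is injective, $\hat g_a=\hat g_{a'}$. In particular $g_a=g_{a'}$. ∎

**Integrability.** Suppose $A$ is not integrable. By (CF1) there are nonzero $v_n\in N_{x_n}$ with $v_n\to0_x$. Replacing $v_n$ by $-v_n$ if necessary, assume $v_n\in A^+$. Proposition 6 gives $g_{v_n}=1_{x_n}$.

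Write $v_n=\sum c_n^ie_i(x_n)$ in a frame near $x$. Then $g_{v_n}$ is the time-one value of the integral curve of $\sum c_n^ie_i^L$ starting at $1_{x_n}$. In a chart around $1_x$ we have, uniformly in $n$,
$$g_{v_n}-1_{x_n}=\sum_i c_n^i\,e_i^L(1_{x_n})+O(|c_n|^2).$$
The vectors $e_i^L(1_x)$ are independent and $0\ne c_n\to0$. So the right side is nonzero for large $n$, a contradiction.

**Acyclicity.** Let $a$ be positive and homotopic to a zero path. By Proposition 6, $g_a$ is a unit. By Lemma 3, all its factors $g_a(\tau_0,\tau)$ are invertible, so they lie in $\partial C$. Differentiating at $\tau=\tau_0$ gives $a(\tau_0)\in B$ for $\tau_0<1$. By continuity this also holds for $\tau_0=1$. ∎

## 6. Completion of the proof of Theorem B

Assume (ii). Let $P\subset G=G(A)$ be the set of classes of positive paths. Let $H\subset P$ be the set of classes of paths in $B$. Then $P$ is a wide subcategory and $H$ is a subgroupoid.

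**Bisections.** Let $g=[a]$ with $a$ positive. Extend $a$ to a compactly supported time-dependent section $\alpha_\tau$ of $A^+$, chosen in $B$ if $a$ lies in $B$. Let $\phi_\tau$ be the flow of $\rho(\alpha_\tau)$, and put
$$\sigma(x)=\big[\tau\mapsto\alpha_\tau(\phi_\tau(x))\big].$$
This is a smooth section of $t$ through $g$, and $s\circ\sigma=\phi_1$ is a diffeomorphism. It takes values in $P$, and in $H$ if $a$ lies in $B$. Left and right multiplication by this bisection are diffeomorphisms of $G$ that map $P$ into $P$.

**Points of $H$.** Let $g\in H$, and take $\sigma$ with values in $H$. Apply Frobenius' theorem to the left-invariant distribution defined by $B$. We get coordinates $(x,z)\in O\times D$ around $g$, with $D$ a ball centred at $0$, such that:

* $t(x,z)=x$ and $\sigma(x)=(x,0)$;
* in the $t$-fibres, the left translates of $A^+$ are $\{dz_1\ge0\}$.

Following segments from $(x,0)$ shows that $\{z_1\ge0\}\subset P$ and $\{z_1=0\}\subset H$.

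Suppose $(x,z)\in P$ with $z_1<0$. Go from $1_x$ to $(x,z)$ along a positive path, then along the segment to $(x,0)$, and then back to $1_x$ along a path in $B$. This loop in a $t$-fibre defines a positive null-homotopic $A$-path that does not lie in $B$. That contradicts acyclicity.

So $P\cap(O\times D)=\{z_1\ge0\}$. The hypersurface $\{z_1=0\}$ contains $\sigma(O)$, so $s$ and $t$ restrict to submersions on it at $g$.

**Points of $P\setminus H$.** A positive path representing such a point $g$ has $\theta>0$ on some interval. Hence $g=g_1kg_2$, where $g_1,g_2\in P$ and $k$ is the class of a short piece with $\theta>0$. In the chart above at the unit $1_{t(k)}$, the point $k$ has $z_1>0$. So $k$ lies in the interior of $P$ in $G$. Multiplying by bisections through $g_1$ and $g_2$ shows that $g$ does too.

Thus $P$ is an embedded Lie subcategory of codimension zero, with boundary $H$, and it induces $(A,A^+)$. We have $H\subset P^\times\subset\partial P=H$. This proves (i).

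**The functor $\Phi$.** Let $C$ be as in (i). By Proposition 6, $\Phi[a]=g_a$ is a well-defined functor $P\to C$.

In each neighbourhood constructed above, the points of $P$ are represented by concatenations of smooth families of positive paths. These are the segments and the paths defining the bisections. So $\Phi$ is smooth by Lemma 2.

Differentiating $\Phi[a|_{[0,\tau]}]=g_a(0,\tau)$ at $\tau=0$ shows that $\Phi$ induces the identity on $A^+$, hence on $A$. It follows that $d\Phi\circ\lambda_{[a]}=\lambda_{g_a}$. This map is invertible by the rank statement of Lemma 1. Since $t\circ\Phi=t$, the differential $d\Phi$ is invertible everywhere.

In particular, $\Phi$ maps interior points to interior points. Also $\Phi(\partial P)\subset C^\times\subset\partial C$. By the inverse function theorem, $\Phi$ is a local diffeomorphism of manifolds with boundary. ∎

**Proof of the Corollary.** By Theorem A(a), we may treat the full subcategories over $X_\partial$ and its complement separately. Over the complement, both algebroids are those of the open core. Over $X_\partial$, the maps $C\leftarrow P\hookrightarrow G(A)$ identify the left and right algebroids of $C$ with those of $G(A)$. The two algebroids of a Lie groupoid are isomorphic through inversion. ∎

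## 7. Proof of Theorem C

Let $\mathcal F\subset TX$ be a foliation and $\omega$ a closed leafwise 2-form. The Almeida–Molino algebroid is $A_\omega=\mathcal F\oplus\mathbb R$, with bracket
$$[(V,f),(V',f')]=\big([V,V'],\ Vf'-V'f+\omega(V,V')\big).$$
Write $\exp_x(c)$ for the class of the constant path $c\in\mathbb R$ at $x$. We use the following standard facts [CF, §3].

* The group $N_x$ consists of the periods of $\omega$ on spheres in the leaf through $x$.
* Two $A_\omega$-paths with leafwise homotopic base paths differ, up to homotopy, by some $\exp(c)$.
* If a loop $\ell$ bounds a leafwise disc $\Delta$, then $[(\dot\ell,0)]=\exp(\pm\int_\Delta\omega)$, with a fixed sign.

### (a) A Hausdorff category with no Hausdorff groupoid

In the plane, let
$$Y=\{(\xi,\eta):|\eta-\cos\xi|<\tfrac12\},\qquad K=\{(\xi,\eta):|\xi|\le4\pi,\ |\eta-\cos\xi|\le\tfrac14\}.$$
Let $X=(Y\times\mathbb R)\setminus(K\times[0,\infty))$, foliated by the level sets of the last coordinate $r$. Choose a 2-form $\beta$ on $Y$ with support in $K$ and integral $1$. Put $\omega=\sin(1/r)\beta$ for $r<0$ and $\omega=0$ for $r\ge0$. This form is smooth on $X$.

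The leaves are aspherical, so every $N_x$ is zero and $A=A_\omega$ is integrable. The half-space $\{d\eta\circ\rho\ge0\}$ is acyclic, because $\eta$ is constant on positive loops. Theorem B gives a Lie category $P$ with algebroid $A$.

*$P$ is Hausdorff.* Arrows with different endpoints are separated by $(t,s)$. We claim that two positive paths with the same endpoints have leafwise homotopic base paths. For $r<0$ this holds because $Y$ is contractible.

Let $r\ge0$. A positive path starting at abscissa $\xi_0$ stays in the strip $|\xi-\xi_0|<3\pi$. Otherwise it would cross a line $\cos\xi=1$, where $\eta>\frac12$, and later a line $\cos\xi=-1$, where $\eta<-\frac12$. Some point of $K$ lies outside this strip. So the loop formed by the two paths has winding number zero about $K$, and it is contractible in $Y\setminus K$. This proves the claim.

Two arrows of $P$ with the same endpoints therefore differ by some $\exp(c)$. Let $\sigma$ be a local section, through one of them, of the submersion $(t,s):G(A)\to X\times_{\mathbb R}X$. The map $(y,c)\mapsto\sigma(y)\exp(c)$ is a local diffeomorphism, and it is injective because every $N_x$ is zero. Its image is a Hausdorff open set containing both arrows.

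*No integration of $A$ is Hausdorff.* Let $\ell$ be a simple loop in $Y\setminus K$ around $K$, based at $y$. In any Lie groupoid integrating $A$, the path $(\dot\ell,0)$ at level $r$ defines an arrow $h(r)$ that is continuous in $r$. For $r<0$,
$$h(r)=\exp_{(y,r)}\big(\pm\sin(1/r)\big).$$
If the groupoid were Hausdorff, letting $r\to0^-$ would give $\exp_{(y,0)}(c)=h(0)$ for all $c\in[-1,1]$. This is impossible, since the exponential is injective near $0$.

### (b) A non-integrable algebroid

Let $p_\pm=(\pm1,0,2)$ and
$$X=\mathbb R^3\setminus\big(\{x_1=0,\ x_3\ge0\}\cup\{p_+,p_-\}\big).$$
Put $\kappa_+=1$ and $\kappa_-=\sqrt2$. Let $\omega_\pm$ be the pullback, under radial projection from $p_\pm$, of a 2-form on $S^2$ with integral $\kappa_\pm$ and support in the open upper hemisphere. Put $\omega=\omega_++\omega_-$ and $\mathcal F=TX$. The spherical periods include $1$ and $\sqrt2$, so $A_\omega$ is not integrable.

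Let $U_\pm=X\cap(\{x_3<0\}\cup\{\pm x_1>0\})$. This is a contractible open set with the point $p_\pm$ removed, so the periods of $\omega$ on it form $\kappa_\pm\mathbb Z$. Hence $\omega|_{U_\pm}$ is the curvature of a connection on a principal $\mathbb R/\kappa_\pm\mathbb Z$-bundle. The gauge groupoid $G_\pm$ of this bundle integrates $A_\omega|_{U_\pm}$.

Over the simply connected set $U_\pm\cap\{x_3<1\}$ the connection is flat. There, parallel transport identifies $G_\pm$ with the product of the pair groupoid and $\mathbb R/\kappa_\pm\mathbb Z$.

Consider the relation
$$Q=\{(p,q)\in X^2:\ p_3\le q_3,\ \text{and}\ (p_3<0\ \text{or}\ p_1q_1>0)\}.$$
It is reflexive, transitive, and open in $\{p_3\le q_3\}$. If $(p,q)\in Q$ and $q\in U_\pm$, then $p\in U_\pm$.

Define a category $C$ over $Q$. For $(p,q)\in Q$, the arrows with target $p$ and source $q$ are:

* the real numbers, if $q_3\le0$;
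* the arrows of $G_\pm$ from $q$ to $p$, if $q_3>0$ and $\pm q_1>0$.

To form $gh$, let $q=s(h)$. If $q_3\le0$, add the two real numbers. If $q_3>0$ and $\pm q_1>0$, multiply in $G_\pm$, first reducing $g$ modulo $\kappa_\pm$ if it is a real number. This is associative, since reduction respects products.

Over $q_3>0$, use the smooth structures of $G_\pm$. Over $q_3<1$, consider the map
$$\pi:(Q\cap\{q_3<1\})\times\mathbb R\to C$$
that is the identity for $q_3\le0$ and reduction modulo $\kappa_\pm$ for $q_3>0$. Use as charts its restrictions to open intervals of length less than $1$ in the last factor. These restrictions are injective, their overlaps are open, and the transition maps are locally translations. So $C$ is a manifold with boundary, possibly non-Hausdorff, and $\pi$ is a local diffeomorphism.

Near pairs with $s(h)_3<1$, multiplication lifts through $\pi$ to addition. Near pairs with $s(h)_3>0$, it is smooth because multiplication in $G_\pm$ is smooth. The unit map is smooth. The maps $s,t$ and their boundary restrictions are submersions, because this holds for $Q$. Each $s$-fibre is Hausdorff, since $q$ is fixed on it. By construction, the algebroid of $C$ is $A_\omega$. ∎

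## References

[Co] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.

[CF] M. Crainic and R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003), 575–620.

[D] R. Doss, *Sur l'immersion d'un semi-groupe dans un groupe*, Bull. Sci. Math. 72 (1948), 139–150.

[E] C. Ehresmann, *Catégories topologiques et catégories différentiables*, Colloque de Géométrie différentielle globale, C.B.R.M., 1959, 137–150.

[G1] Ž. Grad, *Fundamentals of Lie categories*, arXiv:2302.05233.

[G2] Ž. Grad, *Fundamentals of Lie categories and Yang–Mills theory for multiplicative Ehresmann connections*, PhD thesis, 2025, arXiv:2507.08220.

[HHL] J. Hilgert, K. H. Hofmann and J. D. Lawson, *Lie Groups, Convex Cones, and Semigroups*, Oxford University Press, 1989.
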